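# The Sphere Packing Bound and the Reliability Function of Bosonic Gaussian Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability of error of optimal codes for classical communication over phase-insensitive bosonic Gaussian channels, under a maximal photon number constraint. Codewords may be arbitrarily entangled across channel uses. We prove a sphere packing bound and a matching random coding bound, which determine the reliability function of every such channel on an interval of rates ending at capacity. When no optical phase reference is shared, they determine it at all rates above an explicit critical rate. We also determine the second-order term of the optimal code size. The optimal exponent is attained by placing all photons in one collective mode. Coherent states, which achieve capacity, have a strictly smaller exponent at high rates.

## I. Introduction

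Two lines of research meet in this paper: coding over the Gaussian channel, and error exponents for channels with quantum outputs. We describe them in turn.

### A. Classical Context

Below capacity, the best probability of error decreases exponentially in the block length. The exponent $E(R)$ is called the reliability function. For the power-limited Gaussian channel, Shannon [1] bounded it from above by comparing decoding regions with cones, and from below by drawing codewords at random on a sphere. The two bounds agree above a critical rate. The corresponding converse for discrete channels is the sphere packing bound of [2]. The second-order behaviour at a fixed error probability was determined later [3].

### B. Quantum Context

Burnashev and Holevo [4] proved a random coding bound for pure-state channels. Dalai [5] proved the sphere packing bound for classical-quantum channels, and Li and Yang [6] and Renes [7] showed that it is tight above the critical rate. In these works every codeword produces a product state, and the converse relies on this.

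An optical link is a fully quantum channel, so its inputs can be entangled. Holevo, Sohma and Hirota [8] studied its error exponents for coherent-state signals. For arbitrary inputs, the capacity was found in [9] and the strong converse was proved in [10], [11]. Wilde, Renes and Guha [12] gave an achievable second-order term for the pure-loss channel and left the converse open. Recent results on fully quantum channels include strong converses [13] and the reliability of quantum communication over erasure channels [14]. To our knowledge, neither the reliability function nor the second-order term was known for a bosonic Gaussian channel with entangled inputs.

We determine the former at high rates (Theorems 3 and 4) and the latter at every error probability (Theorem 5). The starting point is that, once the numbers of lost and added photons are fixed, the channel is a partial trace followed by a universal cloner. A majorization theorem of Lieb and Solovej [15] then plays the role of the optimality of cones. One difficulty has no classical counterpart: a codeword can be a superposition of different energies, and a component with more photons can protect one with fewer. We use the entropy power inequality [16], [17] to show that this brings no gain near capacity.

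Several other ideas come from earlier work. We select a codeword by means of an auxiliary state, as in [2], [5], and count dimensions of photon number subspaces, as in [10], [11]. Our decoder is that of Beigi and Tomamichel [18]. The relation between amplification and cloning appears in [19], and encodings by random passive unitaries appear in [20].

### C. Paper Overview

Section II fixes the notation and states the results we quote. Section III explains the idea on the pure-loss channel, and Section IV decomposes the general channel. Section V proves the sphere packing and random coding bounds. Section VI extends the converse to arbitrary codes. Section VII treats the second-order term and coherent states.

## II. Basic Notions and Notations

Logarithms are natural, $u^+=\max(u,0)$, and $g(x)=(1+x)\log(1+x)-x\log x$. The von Neumann entropy is $H(\cdot)$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$.

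### A. Gaussian Channels

The channel $\Phi$ with gain $\tau>0$ and noise $\nu\ge(\tau-1)^+$ maps a coherent state of amplitude $\alpha$ to a thermal state of mean photon number $\nu$, displaced by $\sqrt\tau\,\alpha$. This family contains the thermal attenuators, the additive noise channels and the amplifiers. We exclude the identity channel.

Each $\Phi$ is a pure-loss channel of transmissivity
$$\eta=\tau/(1+\nu)$$
followed by a quantum-limited amplifier of gain $1+\nu$ [9]. A phase-conjugating channel differs from some $\Phi$ by a transposition of the output. The decoder can absorb this transposition, so our results cover those channels too.

Consider $n\ge2$ modes, with annihilation operators $b_i$ and total photon number $\hat N$. Let $\mathcal H_l$ be the $l$-photon subspace and $\Pi_l$ its projector. We put
$$d_l=\dim\mathcal H_l=\binom{n+l-1}{l},\qquad d'_l=\binom{n+l-2}{l}.$$
Both $\log d_l$ and $\log d'_l$ equal $n\,g(l/n)+O(\log(n+l))$.

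### B. Codes

Fix $N>0$ and let $S=\lfloor nN\rfloor$. A code consists of $M$ states $\rho_m$ supported on $\bigoplus_{s\le S}\mathcal H_s$ and a measurement $\{\Lambda_m\}$. Its error probability is
$$P_{\rm e}=\max_m\operatorname{Tr}\big[(\mathbb 1-\Lambda_m)\Phi^{\otimes n}(\rho_m)\big].$$
If $P^{(n)}_{\rm e}(R)$ is the infimum of $P_{\rm e}$ over codes with $M\ge e^{nR}$, then
$$E(R)=\limsup_{n\to\infty}-\frac1n\log P^{(n)}_{\rm e}(R).$$
The capacity is $C=g(\tau N+\nu)-g(\nu)$ [9].

A code is *phase-invariant* if every $\rho_m$ commutes with $\hat N$. We write $E_{\rm inv}(R)$ for the reliability function of these codes. If the channel also applies a uniformly random global phase, as when no phase reference is shared, every code acts as a phase-invariant one.

### C. The Exponents

Define the probability generating functions
$$\theta(z)=\frac1{1+\nu-\nu z},\qquad \phi(z)=1-\eta+\eta z\theta(z).$$
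The first has mean $\nu$ and variance $\nu(1+\nu)$. The second has mean $\tau$ and variance $\tau(1+2\nu-\tau)$. For $x,y\ge0$ let
$$I_1(x)=\sup_z\,[x\log z-N\log\phi(z)],\qquad I_2(y)=\sup_z\,[y\log z-\log\theta(z)],$$
where $0<z<1+1/\nu$. Put
$$I(x,y)=I_1(x)+I_2(y),\qquad \iota(x,y)=g(x+y)-g(y).$$
The function $I$ has compact level sets and vanishes only at $(\tau N,\nu)$, where $\iota=C$. The sphere packing and random coding exponents are
$$E_{\rm sp}(R)=\min\{I(x,y):\iota(x,y)\le R\},\tag{1}$$
$$E_{\rm r}(R)=\min_{x,y}\big[I(x,y)+(\iota(x,y)-R)^+\big].\tag{2}$$

For $R>0$, replacing $\le$ by $<$ in (1) does not change the infimum. Indeed, at a point with $\iota=R$ and finite $I$, we can increase $y$ slightly if $\nu>0$, and decrease $x$ slightly if $\nu=0$. In particular $E_{\rm sp}(R)\to0$ as $R\uparrow C$.

To define the critical rate, let $p_0=\nu/(1+\nu)$. For $q\in(p_0,1)$ put $p=\sqrt{p_0q}$ and $u=1-q$, and consider the equation
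$$\tau N=\frac{1-p/q}{1-p}\cdot\frac{(1+\nu u)(1+(\nu-\tau)u)}{u}.\tag{3}$$
The first factor is positive and nondecreasing in $q$. The second is positive, and its derivative in $u$ is $\nu(\nu-\tau)-u^{-2}<0$. So (3) has at most one solution. We set
$$R_{\rm crit}=g\Big(\frac q{1-q}\Big)-g\Big(\frac p{1-p}\Big)$$
if a solution exists, and $R_{\rm crit}=0$ otherwise.

### D. Tails of Spectra

For $B\ge0$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and real $r\ge0$, define
$$t(B,r)=\min\{\operatorname{Tr}B(\mathbb 1-T):0\le T\le\mathbb 1,\ \operatorname{Tr}T\le r\}.$$
For integer $r$ this is $\sum_{i>r}\lambda_i$, and it is linear between integers. We use four elementary properties. In the last three, $r$ is an integer.

- **(T1)** The tail does not increase when $B$ is replaced by a smaller operator or by a compression.
- **(T2)** $t(\sum_{i=1}^kB_i,kr)\le\sum_it(B_i,r)$. To see this, project onto the span of the leading $r$ eigenvectors of all the $B_i$.
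- **(T3)** If $K\le(r+1)/2$, then $t(B,K)\ge t(B,r)/2$.
- **(T4)** $\lambda_{2r+1}\le t(B,r)/(r+1)$.

### E. Two Results from the Literature

On states of $\mathcal H_k$, the channels that delete and add one photon are
$$\mathcal D(\rho)=\frac1k\sum_ib_i\rho b_i^\dagger,\qquad \mathcal U(\rho)=\frac1{n+k}\sum_ib_i^\dagger\rho b_i.$$
Write $\kappa_k$ for the state with $k$ photons in the first mode and none elsewhere.

**Majorization [15].** For every state $\rho$ on $\mathcal H_k$ and every $a\ge0$, the spectrum of $\mathcal U^a(\rho)$ is majorized by that of $\mathcal U^a(\kappa_k)$. Equivalently, $t(\mathcal U^a\rho,r)\ge t(\mathcal U^a\kappa_k,r)$ for all $r$.

**Entropy power inequality, linear form [16], [17].** Let two independent $n$-mode states $\xi$ and $\xi'$ of finite energy be combined on beam splitters of transmissivity $1-h$. The output has entropy at least $(1-h)H(\xi)+hH(\xi')$.

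## III. A Preview: The Pure-Loss Channel

Let $\nu=0$, and suppose every codeword has exactly $S$ photons. The number $L$ of received photons is then binomial, whatever the codeword. The receiver holds a system of dimension $d_L$, so decoding fails with high probability when $d_L\ll M$.

Conversely, let each codeword have all its photons in one randomly chosen mode. Given $L$, the outputs are pure states spread uniformly over $\mathcal H_L$, and they can be distinguished when $d_L\gg M$. This suggests the exponent
$$E_{\rm sp}(g(x))=x\log\frac{x}{\tau N}+(N-x)\log\frac{N-x}{(1-\tau)N},\qquad 0\le x\le\tau N,$$
which is (1) for this channel.

Equation (3) gives $R_{\rm crit}=g\big((\tau(N+1)-1)^+\big)$. When $\tau(N+1)\le1$, Theorem 3 will therefore determine $E_{\rm inv}(R)$ at every positive rate.

## IV. Counting Photons

### A. Decomposition of the Channel

In multi-index notation, the loss channel and the amplifier on $n$ modes have the Kraus operators [21]
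$$\frac{(1-\eta)^{|\mathbf j|/2}}{\sqrt{\mathbf j!}}\,\eta^{\hat N/2}\,b^{\mathbf j}
\qquad\text{and}\qquad
\frac{p_0^{|\mathbf a|/2}}{\sqrt{\mathbf a!}}\,(b^\dagger)^{\mathbf a}\,(1+\nu)^{-(\hat N+n)/2}.$$
Grouping them by $j=|\mathbf j|$ and $a=|\mathbf a|$ gives $\Phi^{\otimes n}=\sum_{j,a}\Phi_{j,a}$, where each $\Phi_{j,a}$ is completely positive. For a state $\rho$ on $\mathcal H_s$, with $k=s-j$, the multinomial theorem gives
$$\Phi_{j,a}(\rho)=P(j,a|s)\,\mathcal U^a\mathcal D^j(\rho),$$
$$P(j,a|s)=\binom sj(1-\eta)^j\eta^k\binom{n+k+a-1}{a}\frac{\nu^a}{(1+\nu)^{n+k+a}}.\tag{4}$$

The commutation relations give, on $\mathcal H_k$,
$$(k+1)(n+k)\,\mathcal D\mathcal U=k(n+k-1)\,\mathcal U\mathcal D+(n+2k)\,\mathrm{id}.\tag{5}$$
By induction, $\mathcal D^i\mathcal U^a$ is a convex combination of the channels $\mathcal U^{a-i+c}\mathcal D^c$ with $(i-a)^+\le c\le i$. Related identities appear in [22].

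### B. The Reference Experiment

Send $\kappa_s$ through the channel. Let $J$ and $A$ be the numbers of lost and added photons. Let $X$ be the number of output photons in the first mode and $Y$ the number in all other modes. Put $L=X+Y=s-J+A$. We write $\mathbb P_s$ and $\mathbb E_s$ for this experiment.

The variables $X$ and $Y$ are independent, with
$$\mathbb E_sz^X=\theta(z)\phi(z)^s,\qquad \mathbb E_sz^Y=\theta(z)^{n-1}.\tag{6}$$
In particular, $X$ is stochastically increasing in $s$. By Cramér's theorem [23], under $\mathbb P_S$ the pair $(X/n,Y/n)$ satisfies a large deviation principle with rate function $I$.

Let $\Pi_{l,y}$ project onto the states with $l-y$ photons in the first mode and $y$ elsewhere. Its rank is $d'_y$. The Kraus operators give the same weight to all arrangements of these $y$ photons. Hence, with $l=s-j+a$,
$$\Phi_{j,a}(\kappa_s)=\sum_y\mathbb P_s(J=j,A=a,Y=y)\,\frac{\Pi_{l,y}}{d'_y}.\tag{7}$$

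**Lemma 1.** For every state $\rho$ on $\mathcal H_s$ and every $r\ge0$,
$$t(\Phi_{j,a}(\rho),r)\ge\sum_y\mathbb P_s(J=j,A=a,Y=y)\Big(1-\frac r{d'_y}\Big)^+.$$

*Proof.* We have $\mathcal D^j\kappa_s=\kappa_{s-j}$. By (4) and the majorization theorem, it is enough to take $\rho=\kappa_s$. Now use (7) and $\operatorname{Tr}T\Pi_{l,y}\le\min(d'_y,r)$. ∎

### C. Selecting a Codeword

Consider the auxiliary state
$$F=\sum_{l\ge0}\frac{\Pi_l}{(l+1)(l+2)d_l}.$$
Every code has a message $m$ with $\operatorname{Tr}\Lambda_mF\le1/M$. Write $\Lambda=\Lambda_m$. The coefficients of $F$ decrease with $l$, so
$$\operatorname{Tr}\Lambda(\Pi_0+\dots+\Pi_l)\le K_l:=\frac{(l+1)(l+2)d_l}{M}.\tag{8}$$

Some eigenvector $\psi$ in the support of $\rho_m$ has error probability at most $P_{\rm e}$. For a phase-invariant code we can take $\psi$ in a single $\mathcal H_s$. For the rest of the paper, put
$$w_s=\|\Pi_s\psi\|^2,\qquad \Omega_{j,a}=\Phi_{j,a}(|\psi\rangle\langle\psi|),\qquad \Omega_{s,j,a}=\Phi_{j,a}(\Pi_s|\psi\rangle\langle\psi|\Pi_s).$$

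The operator $\Omega_{s,j,a}$ is the compression of $\Omega_{j,a}$ to $\mathcal H_{s-j+a}$, and $\Omega_{j,a}$ has at most $S-j+a$ photons. By (8) and (T1), for every $s$,
$$P_{\rm e}\ge\sum_{j,a}\operatorname{Tr}\Omega_{j,a}(\mathbb 1-\Lambda)\ge\sum_{j,a}t(\Omega_{s,j,a},K_{S-j+a}).\tag{9}$$

## V. Sphere Packing and Random Coding

**Theorem 1 (Sphere Packing Bound).** Every phase-invariant code satisfies
$$P_{\rm e}\ge\mathbb E_S\Big(1-\frac{(L+1)(L+2)\,d_L}{M\,d'_Y}\Big)^+.\tag{10}$$
For a quantum-limited amplifier ($\eta=1$), every code satisfies (10) with the right side divided by $S+1$.

*Proof.* Suppose $\psi\in\mathcal H_s$. Then $\Omega_{j,a}$ is supported on $\mathcal H_{s-j+a}$, so (8) and Lemma 1 give
$$P_{\rm e}\ge\sum_{j,a}t(\Omega_{j,a},K_{s-j+a})\ge\mathbb E_s(1-K_{X+Y}/d'_Y)^+.$$
Since $K_l$ increases with $l$, (6) shows that this is smallest at $s=S$.

Now let $\eta=1$, and choose $s$ with $w_s\ge1/(S+1)$. By (9) and Lemma 1,
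$$P_{\rm e}\ge w_s\,\mathbb E_s(1-K_{S-s+X+Y}/d'_Y)^+.$$
Here $\phi(z)=z\theta(z)$, so $X-s$ is stochastically increasing in $s$. The expectation is again smallest at $s=S$. ∎

**Theorem 2 (Random Coding Bound).** There is a code with $M$ codewords in $\mathcal H_S$ whose average error probability is at most
$$\mathbb E_S\min\Big\{1,\ \frac{M(L+1)\,d'_Y}{d_L}\Big\}.\tag{11}$$

*Proof.* Obtain each codeword from $\kappa_S$ by an independent Haar-random passive unitary of the $n$ modes. Let $\Pi^m_{l,y}$ be the image of $\Pi_{l,y}$ under the $m$-th unitary. The maps $\mathcal D$ and $\mathcal U$ commute with these unitaries, so the $m$-th output is
$$\sum_{l,y}\mathbb P_S(L=l,Y=y)\,\Pi^m_{l,y}/d'_y.$$

On $\mathcal H_l$, define the positive definite operators
$$Z_m=\sum_{y=0}^l\frac{d_l}{(l+1)d'_y}\,\Pi^m_{l,y},\qquad Z=\sum_mZ_m.$$
The representation on $\mathcal H_l$ is irreducible, so Schur's lemma shows that $Z_m$ has mean $\mathbb 1$. Following [18], decode on $\mathcal H_l$ with
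$$\Lambda_m=\int_0^\infty(v+Z)^{-1}Z_m(v+Z)^{-1}\,dv.$$
These operators are positive and sum to $\mathbb 1$.

Put $B=Z-Z_m$. Then $\mathbb 1-\Lambda_m$ is the derivative of $\log(Z_m+hB)$ at $h=1$. By operator concavity of the logarithm, it is at most the derivative at $h=0$, which is
$$\int_0^\infty(v+Z_m)^{-1}B(v+Z_m)^{-1}\,dv.$$
The mean of this over the other codewords is $(M-1)Z_m^{-1}$. So the mean error probability on the state $\Pi^m_{l,y}/d'_y$ is at most $M(l+1)d'_y/d_l$. It is also at most $1$. Summing over $l$ and $y$ gives (11). ∎

**Theorem 3.** For all $R>0$,
$$E_{\rm r}(R)\le E_{\rm inv}(R)\le E_{\rm sp}(R).$$
The three functions coincide for $R\ge R_{\rm crit}$, and $R_{\rm crit}<C$. For a quantum-limited amplifier the same statements hold for $E(R)$.

*Proof.* For $L=O(n)$ we have
$$\log(d_L/d'_Y)=n\,\iota(X/n,Y/n)+O(\log n).\tag{12}$$
The event $L>cn$ has an arbitrarily large exponent when $c$ is large. The large deviation principle therefore turns (10) into the upper bound $\inf\{I:\iota<R\}=E_{\rm sp}(R)$. It turns (11) into the lower bound $E_{\rm r}(R)$, after the worse half of the codewords is discarded.

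Let $(x,y)$ attain the minimum in (2). If $\iota(x,y)\le R$, then $E_{\rm r}(R)=E_{\rm sp}(R)$.

Otherwise $x>0$, and $(x,y)$ is a local minimum of $I+\iota$. The function $I_1$ has infinite slope at the finite endpoints of its domain, so $x$ is interior. If $\nu>0$ then also $y>0$, since raising $y$ from $0$ lowers both $I$ and $\iota$.

Put $q=(x+y)/(1+x+y)$ and $p=y/(1+y)$. Stationarity in $x$ gives $I_1'(x)=\log q$, that is,
$$\frac q{1-q}-\frac p{1-p}=x=\frac{Nq\phi'(q)}{\phi(q)}=\frac{\tau Nq}{(1+\nu u)(1+(\nu-\tau)u)}.$$
If $\nu>0$, then $I_2'(y)=\log(p/p_0)$, and stationarity in $y$ gives $p^2=p_0q$. This relation is trivial if $\nu=0$. Since $q>p$, it implies $q>p_0$. Thus $q$ solves (3), and $R<\iota(x,y)=R_{\rm crit}$.

Finally, a solution of (3) has $q<1$ and $p\ge p_0$. Hence $x<\tau N$ and $y\ge\nu$, which gives $R_{\rm crit}<C$. ∎

*Remark 1.* Fix $\tau$, and let $\nu\to\infty$ with $\tau N=\Gamma\nu$. With $x$ and $y$ measured in units of $\nu$,
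$$I\to(\sqrt x-\sqrt\Gamma)^2+y-1-\log y,\qquad \iota\to\log(1+x/y).$$
In this limit (1) is the exponent of the probability that Gaussian noise moves a point out of a cone, as in [1].

## VI. Sphere Packing for Arbitrary Codes

We now allow superpositions of different photon numbers.

**Theorem 4.** For every channel $\Phi$ and every $N>0$ there is $R_0<C$ such that
$$E(R)=E_{\rm sp}(R),\qquad R_0\le R\le C.$$

Inequality (9) is not enough for this. If the main component of $\psi$ has $s<S$ photons, (9) gives the receiver the missing $S-s$ photons for free. Lemma 2 shows that the main component can only be protected by another component with a much heavier tail. Lemma 3 trades this excess of tail for the missing photons.

### A. Two Lemmas

**Lemma 2.** For all $s,j,a$ and every integer $r\ge0$,
$$\sqrt{t(\Omega_{s,j,a},2(S+1)r)}\le\sqrt{P_{\rm e}}+\sqrt{\frac{K_{s-j+a}}{r+1}\sum_{s'}t(\Omega_{s',j,a},r)}.$$

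*Proof.* Let $\Psi=\Omega_{j,a}^{1/2}$ and $l=s-j+a$. The operators $\Psi\Pi_{s'-j+a}\Psi$ sum to $\Omega_{j,a}$, and each has the same nonzero eigenvalues as $\Omega_{s',j,a}$.

Let $Q$ project onto the orthogonal complement of the leading $2r$ eigenvectors of all these operators. The rank of $\mathbb 1-Q$ is at most $2(S+1)r$, so
$$\|\Pi_l\Psi Q\|_2^2\ge t(\Omega_{s,j,a},2(S+1)r).$$
By (T4),
$$\|\Psi Q\|^2\le\frac1{r+1}\sum_{s'}t(\Omega_{s',j,a},r).$$
The triangle inequality gives
$$\|\Pi_l\Psi Q\|_2\le\|(\mathbb 1-\Lambda)\Psi\|_2+\|\Pi_l\Lambda\|_2\,\|\Psi Q\|.$$
Since $0\le\Lambda\le\mathbb 1$, we have $\|(\mathbb 1-\Lambda)\Psi\|_2^2\le P_{\rm e}$ and $\|\Pi_l\Lambda\|_2^2\le K_l$. ∎

**Lemma 3.** Fix $h\in[0,1)$ and $\ell,y\ge0$. For each $n$, let $\rho$ be a state on $\mathcal H_s$, and let $j,a,r\ge0$ be integers with
$$s-j+a=n\ell+o(n),\qquad \log(r+1)\ge ng(y)-o(n),\qquad t(\mathcal U^a\mathcal D^j\rho,r)>0.$$
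Then there are integers $j',a',r'\ge0$ such that:

1. $a'-j'=a-j-nh(\ell-y)+o(n)$;
2. $|j'-j|+|a'-a|\le2nh(1+\ell)(1+y)+o(n)$;
3. $\log(r'+1)\ge ng(y)-o(n)$;
4. $t(\mathcal U^{a'}\mathcal D^{j'}\rho,r')\ge e^{-o(n)}\,t(\mathcal U^a\mathcal D^j\rho,r)$.

If $y=a=0$, then $a'=0$.

*Proof.* Put $\omega=\mathcal U^a\mathcal D^j\rho$, $l=s-j+a$ and $\beta=t(\omega,r)$. Truncate the eigenvalues of $\omega$ at $\lambda_{r+1}$, and normalize the result to a state $\xi$. The truncated operator has trace at least $\max\{\beta,(r+1)\lambda_{r+1}\}$. Therefore
$$\omega\ge\beta\xi,\qquad H(\xi)\ge\log(r+1).$$

Let $\Phi'$ be the Gaussian channel with gain $1-h$ and noise $hy$. It mixes its input with a thermal state of mean photon number $y$. The entropy power inequality gives
$$H(\Phi'^{\otimes n}(\xi))\ge(1-h)H(\xi)+h\,ng(y)\ge ng(y)-o(n).$$

By (4),
$$\Phi'^{\otimes n}(\xi)=\sum_{i,k}P'(i,k|l)\,\mathcal U^k\mathcal D^i\xi.$$
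The entropy of a mixture is at most the average entropy plus the entropy of the weights, which here is $O(\log n)$. Under $P'$, both $i$ and $k$ have mean and variance $O(n)$. Also $H(\mathcal U^k\mathcal D^i\xi)\le n+l+k$. By the Chebyshev and Cauchy–Schwarz inequalities, pairs farther than $n^{2/3}$ from the mean contribute $o(n)$ to the average entropy.

Hence there is a pair $(i,k)$ of positive probability, within $n^{2/3}$ of the mean, for which $\sigma=\mathcal U^k\mathcal D^i\xi$ has $H(\sigma)\ge ng(y)-o(n)$. The means satisfy
$$\mathbb E(k-i)=-h(l-ny),\qquad \mathbb E\,i\le h(1+y)l,\qquad \mathbb E\,k\le hy(n+l).\tag{13}$$

Let $r_1=\lfloor e^{H(\sigma)-1}/2\rfloor$. If $r_1\ge1$, splitting the spectrum after its first $r_1$ eigenvalues gives
$$H(\sigma)\le\log2+\log r_1+t(\sigma,r_1)\log d_{l-i+k},$$
so $t(\sigma,r_1)\ge1/O(n)$. If $r_1=0$, the tail is $1$. In both cases (T1) gives
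$$t(\mathcal U^k\mathcal D^i\omega,r_1)\ge\beta/O(n).$$

By (5), $\mathcal U^k\mathcal D^i\omega$ is a convex combination of the states $\mathcal U^{a'}\mathcal D^{j'}\rho$ with
$$j'=j+c,\qquad a'=a+k-i+c,\qquad (i-a)^+\le c\le i.$$
Take $r'=\lfloor r_1/(i+1)\rfloor$, which satisfies item 3. By (T2), one of these states satisfies item 4. We have $a'-j'=a-j+k-i$ and $|j'-j|+|a'-a|\le i+k$, so (13) gives items 1 and 2. If $y=a=0$, then $k=0$ and $c=i$, so $a'=0$. ∎

### B. Proof of Theorem 4

The case $\eta=1$ is contained in Theorem 3, so let $\eta<1$. We prove the following claim.

*There is $\varepsilon_0>0$ such that $E(R)\le I(x,y)$ whenever $I(x,y)\le\varepsilon_0$ and $\iota(x,y)<R$.*

Together with Theorem 3, this proves the theorem for any $R_0\in(R_{\rm crit},C)$ with $E_{\rm sp}(R_0)<\varepsilon_0$.

Below, "close" means at a distance that tends to zero with $\varepsilon_0$. In particular, $(x,y)$ is close to $(\tau N,\nu)$. Write $I=I(x,y)$. Suppose that, along some sequence of block lengths, there are codes with $M\ge e^{nR}$ and $P_{\rm e}\le e^{-nE}$, where $E>I$. We pass to subsequences as needed, so that normalized photon numbers converge.

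*Step 1: the main component.* Choose $s_1$ with $w_{s_1}\ge1/(S+1)$, and let $s_1/n\to N-\delta$. Put $x_1=(1-\delta/N)x$. Under $\mathbb P_{s_1}$, the rate function of $X/n$ at $x_1$ is $(1-\delta/N)I_1(x)\le I_1(x)$.

Only polynomially many values of $(J,A,Y)$ are involved. Hence there are integers $j,a,y_n$ with
$$\frac{s_1-j+a}{n}\to x_1+y,\qquad \frac{y_n}n\to y,\qquad \mathbb P_{s_1}(J=j,A=a,Y=y_n)\ge e^{-nI-o(n)}.$$
Lemma 1 gives
$$t(\Omega_{s_1,j,a},d'_{y_n}/2)\ge e^{-nI-o(n)}.\tag{14}$$
Put $c_0=\tfrac12\tau g'(\tau N+\nu)$. For small $\varepsilon_0$, concavity of $g$ gives
$$R-\iota(x_1,y)>g'(x+y)\,x\delta/N\ge c_0\delta.\tag{15}$$

*Step 2: the protecting component.* Let $r=\lfloor d'_{y_n}/(4(S+1))\rfloor$, so that $\log(r+1)=ng(y)+o(n)$. Apply Lemma 2 with $s=s_1$. By (14), the term $\sqrt{P_{\rm e}}$ is negligible compared with the left side. By (15),
$$\frac{r+1}{K_{s_1-j+a}}\ge e^{nc_0\delta-o(n)}.$$
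So there is $s_2\le S$ with
$$t(\Omega_{s_2,j,a},r)\ge e^{-n(I-c_0\delta)-o(n)}.\tag{16}$$

*Step 3: all counts are nearly typical.* The left side of (16) is at most $P(j,a|s_2)\le1$. Hence $\delta\le I/c_0$, and $P(j,a|s)\ge e^{-nI-o(n)}$ for both $s=s_1$ and $s=s_2$. For both values, Hoeffding's inequality gives
$$|j-(1-\eta)s|\le n\sqrt{NI/2}+o(n).$$
Since $\eta<1$, it follows that $s_2/n$ is close to $s_1/n$, and hence to $N$.

Consequently $j/n$ is close to $(1-\eta)N$. By Step 1, $a/n$ is close to $\tau N+\nu-\eta N=\nu(1+\eta N)$. The limit $\ell$ of $(s_2-j+a)/n$ is close to $\tau N+\nu$, so we may assume $\ell-y\ge\tau N/2$.

From (4), with $k=s-j$,
$$\frac{P(j+1,a|s)}{P(j,a|s)}=\frac{k(1-\eta)}{(j+1)\eta}\cdot\frac{(n+k-1)(1+\nu)}{n+k+a-1},$$
$$\frac{P(j,a+1|s)}{P(j,a|s)}=\frac{(n+k+a)\nu}{(a+1)(1+\nu)}.$$
Near the counts just found, the first ratio is close to $1$. So is the second if $\nu>0$. If $\nu=0$, then $y=a=0$, and only the first ratio will be used.

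*Step 4: removing the missing photons.* Apply Lemma 3 to the normalized component $\Pi_{s_2}\psi$, with $h=2\delta/(\tau N)$. This is less than $1$ for small $\varepsilon_0$. We obtain $j',a',r'$ with
$$a'-j'\le a-j-n\delta+o(n),\qquad |j'-j|+|a'-a|\le c_1n\delta+o(n),$$
where $c_1$ depends only on $\tau$, $\nu$ and $N$.

Move from $(j,a)$ to $(j',a')$ by unit steps. Since $\delta\le I/c_0$, all normalized counts along the way remain close to those of Step 3. For small $\varepsilon_0$, each step therefore changes $\log P(\cdot,\cdot|s_2)$ by at most $c_0/c_1$. Combining this with (4), (16) and item 4 of Lemma 3 gives
$$t(\Omega_{s_2,j',a'},r')\ge e^{-nI-o(n)}.\tag{17}$$

On the other hand, $S=s_1+n\delta+o(n)$, so
$$S-j'+a'\le n(x_1+y)+o(n).$$
Since $g(x_1+y)-R<g(y)$, item 3 of Lemma 3 gives $K_{S-j'+a'}\le(r'+1)/2$ for large $n$. Now (9), (T3) and (17) imply $P_{\rm e}\ge e^{-nI-o(n)}$. This contradicts $E>I$. ∎

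## VII. Dispersion and Coherent States

At a fixed error probability, superpositions are easier to handle. The next lemma resembles the pinching arguments of [24]. Its proof does not use the bound $s\le S$.

**Lemma 4.** For every $\gamma>0$,
$$P_{\rm e}\ge\sum_sw_s\,\mathbb E_s\Big(1-\frac{\gamma K_L}{d'_Y}\Big)^+-\frac2{\sqrt\gamma}\sum_s\sqrt{w_s}.$$

*Proof.* Call the first sum $\beta$. With $l=s-j+a$, let $G_{s,j,a}\le\Pi_l$ project onto the leading $\lfloor\gamma K_l\rfloor$ eigenvectors of $\Omega_{s,j,a}$, or onto $\mathcal H_l$ if its dimension is smaller. By Lemma 1,
$$\sum_{s,j,a}\operatorname{Tr}G_{s,j,a}\Omega_{s,j,a}\le1-\beta.$$
The remaining part of $\Omega_{s,j,a}$ has operator norm at most $\operatorname{Tr}\Omega_{s,j,a}/(\gamma K_l)$. By (8), its trace against $\Lambda$ is at most $\operatorname{Tr}\Omega_{s,j,a}/\gamma$.

Write
$$\Omega_{j,a}^{1/2}=\Big(\sum_sG_{s,j,a}\Big)\Omega_{j,a}^{1/2}+\sum_s(\Pi_{s-j+a}-G_{s,j,a})\,\Omega_{j,a}^{1/2}.$$
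For fixed $j$ and $a$, the projectors $G_{s,j,a}$ are mutually orthogonal. Multiply by $\Lambda^{1/2}$ and apply the triangle inequality for the Hilbert–Schmidt norm of the direct sum over $(j,a)$. This gives
$$\sqrt{1-P_{\rm e}}\le\sqrt{1-\beta}+\sum_s\sqrt{w_s/\gamma}.$$
The lemma follows because $\sqrt{1-P_{\rm e}}+\sqrt{1-\beta}\le2$. ∎

Let $M^*(n,\varepsilon)$ be the largest size of a code with $P_{\rm e}\le\varepsilon$. Let $\mathsf Q$ be the standard Gaussian tail function, and put $\mu=g'(\tau N+\nu)$.

**Theorem 5.** For every $\varepsilon\in(0,1)$,
$$\log M^*(n,\varepsilon)=nC-\sqrt{nV}\,\mathsf Q^{-1}(\varepsilon)+O(\log n),$$
where
$$V=\tau N(1+2\nu-\tau)\,\mu^2+\nu(1+\nu)\,(g'(\nu)-\mu)^2.$$
The second term is zero when $\nu=0$.

*Proof.* Put $W=\log(d_L/d'_Y)$. Under $\mathbb P_S$, outside an event of probability $O(n^{-1/2})$, both $X$ and $Y$ are within $O(\sqrt{n\log n})$ of their means. There, (12) and Taylor's formula give
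$$W=nC+\mu(X-n\tau N)+(\mu-g'(\nu))(Y-n\nu)+O(\log n).$$
The term in $Y$ is absent when $\nu=0$. By (6), the linear part is a sum of independent variables with total variance $nV+O(1)$. Moreover $V>0$, because $\Phi$ is not the identity. By the Berry–Esseen theorem, the quantiles of $W$ at levels $\varepsilon+O(n^{-1/2})$ equal
$$nC-\sqrt{nV}\,\mathsf Q^{-1}(\varepsilon)+O(\log n).$$

Theorem 2 gives an average error probability of at most
$$\mathbb P_S(W<\log M+2\log n)+O(1/n).$$
Choose the largest $M$ for which this bound is at most $\varepsilon-n^{-1/2}$. By Markov's inequality, a fraction at least $n^{-1/2}$ of the codewords then have error probability at most $\varepsilon$. This proves the lower bound on $M^*$.

For the upper bound, use Lemma 4 with $\gamma=n^2$. The expectation there is smallest at $s=S$, and $\sum_s\sqrt{w_s}\le\sqrt{S+1}$. Since $\mathbb E_S(L+2)^2=O(n^2)$, we get
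$$P_{\rm e}\ge\mathbb P_S(W\le\log M-5\log n)-O(n^{-1/2}).$$
This proves the upper bound on $M^*$. ∎

Coherent states have unbounded photon number. For the comparison below, we only require each coherent codeword to have *mean* photon number at most $nN$. Let $M_{\rm coh}(n,\varepsilon)$ and $E_{\rm coh}(R)$ be the optimal size and exponent of such codes, with arbitrary decoding.

**Corollary 1.** Put $V_{\rm coh}=V+\tau^2N\mu^2$. Then
$$\log M_{\rm coh}(n,\varepsilon)\le nC-\sqrt{nV_{\rm coh}}\,\mathsf Q^{-1}(\varepsilon)+O(\log n),$$
and
$$\limsup_{R\uparrow C}\frac{E_{\rm coh}(R)}{E(R)}\le\frac{V}{V_{\rm coh}}<1.$$

*Proof.* The weights $w_s$ are now Poisson with mean at most $nN$, so $\sum_s\sqrt{w_s}=O(\sqrt n)$. By stochastic monotonicity, the first term in Lemma 4 is smallest when the mean is $nN$. In that case $X$ has generating function $\theta(z)e^{nN(\phi(z)-1)}$ and variance $n\tau N(1+2\nu)+O(1)$. The converse part of the proof of Theorem 5 gives the first statement.

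Let $I_{\rm coh}$ be the corresponding rate function of $(X/n,Y/n)$. At any point where $I_{\rm coh}>0$ and $\iota+3I_{\rm coh}<R$, apply Lemma 4 with $\gamma=e^{3nI_{\rm coh}}$. The first term is at least $e^{-nI_{\rm coh}-o(n)}$, and the second is exponentially smaller. So $E_{\rm coh}(R)\le I_{\rm coh}$ at every such point.

Expand the rate functions to second order, and $\iota$ to first order, at $(\tau N,\nu)$. As $R\uparrow C$, this gives
$$E_{\rm coh}(R)\le(1+o(1))\frac{(C-R)^2}{2V_{\rm coh}},\qquad E_{\rm sp}(R)=(1+o(1))\frac{(C-R)^2}{2V}.$$
Theorem 4 completes the proof. ∎

*Remark 2.* For the pure-loss channel, $V/V_{\rm coh}=1-\tau$. At transmissivity $0.9$, for example, the optimal exponent near capacity is asymptotically at least ten times that of coherent states. The value $V=\tau(1-\tau)N\mu^2$ is also smaller than the variance $\tau N(1+\tau N)\mu^2$ in the achievability bound of [12].

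## VIII. Conclusions and Future Work

For every phase-insensitive Gaussian channel, the reliability function at high rates is given by the two-variable minimization (1), and the dispersion by Theorem 5. Both converses allow arbitrary entangled codewords. Both are matched by number states of a single collective mode.

Three questions remain. First, our proof does not locate the smallest valid $R_0$ in Theorem 4. Except for quantum-limited amplifiers, we have determined the exponent between $R_{\rm crit}$ and $R_0$ only for phase-invariant codes. Second, Theorem 4 uses the maximal photon number constraint, and we make no claim for arbitrary codes under a mean constraint. Third, below the critical rate our bounds separate, as do those of [1].
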